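# A short proof that symbolic automata over monotonic algebras are efficiently identifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisman, Frenkel and Zilles proved that deterministic symbolic automata over any monotonic algebra can be learned in polynomial time from characteristic samples that are themselves computable in polynomial time. We give a short proof from first principles. The learner picks its states in one greedy scan, records a transition only when the sample leaves a single possible target, and rounds every other letter down to a recorded one. Every recorded transition is then correct, so extra examples over new letters do no harm. No decontamination of the sample, state merging or splitting, or earlier learning theorem is needed.

## 1. The theorem

Let $D$ be a totally ordered set of *letters* with a least element $d_0$. The predicates of the *monotonic algebra* over $D$ are the Boolean combinations of $\top$, $\bot$ and the intervals
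$$[a,b)=\{d\in D: a\le d<b\},\qquad a,b\in D.$$
We write $[a,\infty)$ for $\neg[d_0,a)$. The order may be discrete or dense. The definition in [3] also asks for a greatest letter, which we allow but do not need. As in [3], letters can be compared efficiently. Our algorithms only copy and compare letters.

A *symbolic finite automaton* (SFA) is a finite automaton whose transitions carry predicates, called *guards*. A transition can be taken on any letter that satisfies its guard. The size of an SFA includes the sizes of its guards.

All SFAs are deterministic, meaning that the guards leaving a state are pairwise disjoint. This is also the setting of the proof in [3], and the theorem is false without it (Section 4.3). We do not assume that SFAs are complete or minimal, or that their guards are satisfiable or in any normal form.

A *sample* is a finite set of words in $D^*$, each labelled either positive or negative. It *agrees with* an automaton if the automaton accepts its positive words and rejects its negative ones.

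**Theorem** (Fisman, Frenkel and Zilles [3, Theorem 10.1 and Definition 7.4]). *SFAs over any monotonic algebra are efficiently identifiable. That is, there are polynomial-time algorithms* Infer *and* Char *such that:*

1. *For every sample $S$, the output $\mathrm{Infer}(S)$ is an SFA that agrees with $S$.*
2. *For every SFA $M$, the output $\mathrm{Char}(M)$ is a sample that agrees with $M$. If $S\supseteq\mathrm{Char}(M)$ is any sample that agrees with $M$, then $\mathrm{Infer}(S)$ accepts exactly $L(M)$.*

Applying Char to a smallest SFA for a language gives identification in the limit from polynomial time and data, in the sense of de la Higuera [2].

## 2. Previous proofs and what is new

For finite alphabets the result goes back to Gold [4]. The added difficulty for symbolic automata is that $S$ may contain letters that do not occur in $\mathrm{Char}(M)$, with too little information to tell where they lead. There are three known ways to handle this.

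**Decontamination.** Fisman, Frenkel and Zilles [3] reconstruct the exact alphabet of $\mathrm{Char}(M)$ from $S$ and delete all words that use other letters. They then run a DFA learner and generalize its output. Their proof uses:

- a strengthened identification theorem for DFAs (Theorem 7.5 and Appendix A);
- a normal form for guards (Lemma 4.3);
- a transfer theorem from DFAs to SFAs (Theorem 9.3);
- concretizing and generalizing maps (Proposition 10.2);
- a decontamination algorithm, verified by a simultaneous induction on access words and letters (Lemma 10.4 and Proposition 10.5).

**Merging and splitting.** Habermehl and Loulergue [6] recently gave a second proof, with characteristic samples of quadratically many words. Their learner extends red–blue state merging. It merges states recursively, splits transitions, tests for irreversible inconsistency and undoes failed operations. It is also designed to generalize from samples that are not characteristic. The theorem does not ask for this, and neither [3] nor the present paper attempts it.

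**Simulating a query learner.** A query learner can be turned into a passive learner by answering its queries from the sample [5], [1, Proposition 13]. One can apply this to a symbolic version of $L^*$, such as that of Mens and Maler [8]. This route needs the correctness and complexity analysis of the query learner, the simulation argument, and an efficient teacher (see [3, Section 13]).

**This paper.** The contribution is a simpler proof. It rests on the observation that the learner never has to find out which letters are interval endpoints. It only has to record no wrong transition and to include the transitions on the endpoints. A single local rule achieves both: *record a transition only if exactly one target is possible*. Correctness then takes three short claims (Section 3.3). The only outside tool is breadth-first search.

The separate ingredients are known:

- Comparing words by conflicting suffixes, and building samples from access words and separating suffixes, go back to Gold [4].
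- The greedy choice of least representatives is standard. It appears in this form in Löding and Walukiewicz [7], for example.
- The term "apart", and the idea of identifying a word by showing it apart from all states but one, come from the active learner $L^\#$ of Vaandrager, Garhewal, Rot and Wißmann [9].
- Representing an interval by its least letter is used in [8] and [3]. The prefix-tree fallback is also used in [3].

What is new is using the unique-target rule together with rounding, which makes decontamination unnecessary.

## 3. The proof

Words are compared in *shortlex* order: first by length, then lexicographically. The empty word is $\varepsilon$.

### 3.1 The learner

A *skeleton* is a finite automaton with finitely many edges $u\xrightarrow{a}v$, each labelled by a single letter, and with at most one edge for each pair $(u,a)$.

A skeleton is turned into an SFA by *rounding*. At each state, replace the outgoing labels $a_1<\dots<a_k$ by the disjoint guards
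$$[a_1,a_2),\ \dots,\ [a_{k-1},a_k),\ [a_k,\infty).$$
On a letter $a$, the resulting SFA follows the edge with the largest label $\le a$, and rejects if there is none. In particular, every run of the skeleton is still a run of the SFA.

Given a sample $S$, call two words $x,y$ *apart* if, for some word $z$, both $xz$ and $yz$ occur in $S$ and have opposite labels.

> **Infer$(S)$**
>
> 1. *States.* Scan $\varepsilon$ and the words of $S$ in increasing order. Keep a word if it is apart from all words kept before it. The kept words are the states. The initial state is $\varepsilon$, and a state is accepting if it is a positive word of $S$.
> 2. *Edges.* Consider each word $ua$ of $S$, where $u$ is a state and $a$ is a letter. If exactly one state $v$ is not apart from $ua$, draw the edge $u\xrightarrow{a}v$.
> 3. *Output.* Let $H$ be the rounding of this skeleton. If $H$ agrees with $S$, return $H$. Otherwise return the rounding of the prefix tree of $S$.

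The *prefix tree* is the skeleton whose states are $\varepsilon$ (initial) and all prefixes of words of $S$. It has an edge $u\xrightarrow{a}ua$ for each nonempty prefix $ua$, and its accepting states are the positive words. Each word $w$ of $S$ leads to the state $w$, both before and after rounding. Hence Infer always returns an SFA that agrees with $S$.

Apartness can be tested by inspecting all pairs of words of $S$, and steps 1 and 2 make quadratically many such tests. Sorting, rounding, building the prefix tree and running $H$ on $S$ also take polynomial time. This proves part 1 of the theorem.

### 3.2 The sample

Let $M$ be an SFA and let $L=L(M)$. Send all missing transitions to a rejecting sink, so that $M$ has a total transition function $\delta$. Let $n$ be the resulting number of states.

A word $z$ *separates* $x$ and $y$ if exactly one of $xz$, $yz$ lies in $L$. Call $x$ and $y$ *equivalent*, written $x\equiv y$, if no word separates them. Words that lead to the same state of $M$ are equivalent, and $x\equiv y$ implies $xa\equiv ya$.

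Let $C$ consist of $d_0$ and all letters that occur as interval endpoints in the guards of $M$. For a letter $a$, let $\lfloor a\rfloor$ be the largest element of $C$ that is $\le a$. If $\lfloor a\rfloor\le b\le a$, then for each $c\in C$ we have $c\le b$ if and only if $c\le a$. So $a$ and $b$ lie in the same intervals of $M$ and satisfy the same guards. Thus
$$\lfloor a\rfloor\le b\le a\quad\Longrightarrow\quad\delta(q,b)=\delta(q,a)\ \text{ for every state } q.\tag{1}$$
For a word $w$, let $\lfloor w\rfloor\in C^*$ be obtained by applying $\lfloor\cdot\rfloor$ to each letter. Then $\lfloor w\rfloor\le w$, and by (1) the two words act identically on the states of $M$.

Compute two finite sets of words.

- The set $A$ contains, for each state reachable by a word of $C^*$, the least such word. Breadth-first search from the initial state finds these words if it tries the letters of $C$ in increasing order.
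- The set $E$ contains $\varepsilon$. For each pair of states, it also contains a shortest word of $C^*$ accepted from exactly one of the two, if there is such a word. Breadth-first search on pairs of states finds these words.

These sets have the following properties.

**(A)** *Every word $w$ is equivalent to a word of $A$ that is $\le w$.* Indeed, the word of $A$ for the state reached by $w$ is $\le\lfloor w\rfloor\le w$.

**(E)** *Any two inequivalent words are separated by a word of $E$.* Indeed, if $z$ separates them, then so does $\lfloor z\rfloor\in C^*$. So the search succeeds for the pair of states they reach.

> **Char$(M)$** is the set of words $(A\cup AC)\,E$, labelled according to $M$.

Here juxtaposition denotes concatenation. The set $A$ has at most $n$ words, each shorter than $n$. The set $E$ has at most $n^2$ words, each shorter than $n^2$. The values of $\delta$ on $C$ are found by evaluating guards. So Char runs in polynomial time.

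### 3.3 Correctness

Let $S\supseteq\mathrm{Char}(M)$ agree with $M$. We use two facts about $S$.

**(i)** *Equivalent words are never apart.* This holds because $S$ agrees with $M$.

**(ii)** *All words of $A\cup AC$ occur in $S$, and any two of them that are inequivalent are apart.* This follows from $\varepsilon\in E$ and (E).

Let $r(w)$ be the least word of $A$ equivalent to $w$. By (A), it exists and satisfies $r(w)\le w$. The set $R=\{r(w):w\in D^*\}\subseteq A$ contains exactly one word from each equivalence class.

**Claim 1.** *The states chosen in step 1 are exactly the words of $R$.*

*Proof.* By (ii), every word of $R$ is scanned. Suppose inductively that, when $w$ is scanned, the words kept so far are the members of $R$ smaller than $w$. If $w\in R$, then $w$ is apart from all of them by (ii), so it is kept. If $w\notin R$, then $r(w)<w$ has already been kept. By (i) it is not apart from $w$, so $w$ is discarded. ∎

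**Claim 2.** *Every edge $u\xrightarrow{b}v$ drawn in step 2 has $v=r(ub)$. For every $u\in R$ and $c\in C$, an edge labelled $c$ leaves $u$.*

*Proof.* By (i), the state $r(ub)$ is not apart from $ub$. So if only one state is not apart from $ub$, that state is $r(ub)$. For $c\in C$, fact (ii) shows that $uc$ occurs in $S$ and is apart from every state other than $r(uc)$. So its edge is drawn. ∎

**Claim 3.** *From any state $u$, on any letter $a\in D$, the automaton $H$ moves to $r(ua)$.*

*Proof.* By Claim 2, an edge labelled $\lfloor a\rfloor$ leaves $u$. Hence $H$ follows an edge whose label $b$ satisfies $\lfloor a\rfloor\le b\le a$. Its target is $r(ub)$ by Claim 2, and $r(ub)=r(ua)$ by (1). ∎

The initial state of $H$ is $\varepsilon=r(\varepsilon)$, and $r(r(w)a)=r(wa)$. By Claim 3 and induction on length, $H$ is in state $r(w)$ after reading any word $w$. Since $r(w)$ occurs in $S$, this state is accepting exactly when $r(w)\in L$, that is, exactly when $w\in L$.

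So $L(H)=L$. In particular $H$ agrees with $S$, and Infer returns $H$. This proves part 2 and completes the proof of the theorem. ∎

The proof also shows that $H$ is complete and has one state per equivalence class. It therefore has the fewest states of any complete SFA for $L$.

## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1 An example

Example 10.7 of [3] is given to show why decontamination is needed. Over the natural numbers, its language consists of the nonempty words whose letters are either all below $100$ or all at least $100$. Here $C=\{0,100\}$ and $R=\{\varepsilon,\ 0,\ 100,\ 0\cdot100\}$.

As in that example, add the positive words $150$ and $150\cdot250$ to the characteristic sample. The word $150$ is apart from neither $0$ nor $100$, so a learner that picks an arbitrary compatible target may go wrong. Our learner draws no edge for $150$. Rounding then treats $150$ like $100$, which is correct.

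### 4.2 Quadratically many examples suffice

The same learner also achieves a quadratic bound on the number of sample words, as in [6].

For $u\in R$, split $D$ into the maximal intervals on which $a\mapsto r(ua)$ is constant, and let $C_u$ be the set of their least elements. By (1), $C_u$ consists of $d_0$ and those $c\in C\setminus\{d_0\}$ with $uc\not\equiv uc^-$, where $c^-$ is the predecessor of $c$ in $C$. Put $s=|R|$ and $t=\sum_{u\in R}|C_u|$. These are the numbers of states and transitions of the minimal complete SFA for $L$ with interval guards. Equivalence can be tested using $E$, so $R$ and the sets $C_u$ are computable in polynomial time.

Start with $E'=\{\varepsilon\}$. While two words of $R$ are separated by no word of $E'$, add a word of $E$ that separates them. Each addition strictly refines the partition of $R$ induced by $E'$. So at the end $|E'|\le s$, and $E'$ has property (E).

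Let $X=R\cup\{uc: u\in R,\ c\in C_u\}$, and use the labelled words of $XE'$ as the characteristic sample. It has at most $(s+t)s\le 2st$ words. The argument of Section 3.3 applies with three substitutions:

- Fact (ii) holds with $X$ in place of $A\cup AC$.
- Claim 2 holds with $C_u$ in place of $C$.
- In Claim 3, replace $\lfloor a\rfloor$ by the largest $c\in C_u$ with $c\le a$. Then $c\le b\le a$ gives $r(ub)=r(ua)$ by the definition of $C_u$.

### 4.3 Determinism cannot be dropped

The standard obstruction for nondeterministic automata (see [2]) applies over every $D$.

Let $p_1,\dots,p_k$ be the first $k$ primes, and let $P\ge 2^k$ be their product. Build a nondeterministic SFA $N_k$ with all guards $\top$ as follows. For each $i$, take a cycle $0\to1\to\dots\to p_i-1\to0$ in which every state except $0$ is accepting. Add an accepting initial state with a transition to state $1$ of each cycle. Then $N_k$ has size polynomial in $k$, and it rejects exactly the words whose length is a positive multiple of $P$.

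Suppose characteristic samples of polynomial size existed. For large $k$, the samples for $N_k$ and for the one-state automaton accepting $D^*$ would contain only words shorter than $P$. Their union would agree with both automata and contain both characteristic samples. On this one input, the learner would have to return both $L(N_k)$ and $D^*$, which is impossible.
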